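\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,enumitem,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{headthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathfrak{H}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title[Vietoris-Rips complexes of hypercube graphs]{Homology of Vietoris-Rips complexes of hypercube graphs at scale four and at arbitrary scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hyperoctahedral group acts on the Vietoris-Rips complex of the $n$-dimensional hypercube at scale $r$. Galetto, Monta\~no, and Wellner decomposed the homology of this complex into irreducible representations for $r\leqslant 3$ and $r=n-1$. We give the decomposition at scale four for every $n$, and show that the complex is then a wedge of spheres of dimensions $7$ and $15$. At an arbitrary scale, we prove that the homology vanishes in degrees at least $2^r$, and that its decomposition is given for all $n$ by one formula, whose ingredients are determined by the cases $n\leqslant r2^{r-1}+1$.
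\end{abstract}

\maketitle

\section{Introduction}

The \emph{Vietoris-Rips complex} $\operatorname{VR}(X;r)$ of a finite metric space $X$ has as simplices the subsets of diameter at most $r$. Let $X^{n,r}$ be this complex for the vertex set $\ZZ_2^n$ of the hypercube $Q_n$, with the Hamming distance.

The homotopy type of $X^{n,r}$ was found by Adamaszek and Adams for $r=2$ \cite{AA}, and by Feng for $r=3$ \cite{Feng}, following work of Shukla \cite{Shukla}. At scale four, $X^{5,4}$ is a sphere, and machine computations show that $X^{6,4}$ has Betti numbers $239$ and $14$ in degrees $7$ and $15$ \cite{AV,GMW}. For $n\geqslant7$, lower bounds are known \cite{AV,BFW}, but to our knowledge the Betti numbers of $X^{n,4}$ are not. At a general scale, Shukla conjectured that $X^{n,r}$ has collapsibility number $2^r$ for $n>r$, which would bound the degrees in which homology occurs. Bounds on these degrees appear in \cite{BEG}. Selvaraja \cite{Sel} recently proved the conjecture for $n=r+2$, and deduced the general bound $2^{r+1}-4$ for $r\geqslant 2$ from a theorem of Gao and Zhao \cite{GZ}.

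Adams and Virk \cite{AV} asked how the hyperoctahedral group $\HH_n=\ZZ_2^n\rtimes\Sy_n$ acts on the homology of $X^{n,r}$. Galetto, Monta\~no, and Wellner \cite{GMW} answered this for $r\leqslant3$ and $r=n-1$. We answer it for $r=4$, and determine the form of the answer for every $r$.

Unless stated otherwise, homology has coefficients in a field $\Bbbk$ of characteristic zero. As in \cite{GMW}, $\{\lambda;\mu\}$ is the irreducible representation indexed by a bipartition, so that $\{p;0\}$ is trivial and $\{0;1^p\}$ is the orientation character of the $p$-cube. For a representation $V$ of $\HH_p$, put
\[
I_n(V)=\operatorname{Ind}^{\HH_n}_{\Sy_{n-p}\times\HH_p}\big(\{n-p\}\otimes V\big),
\qquad
Z_{n,p}=\bigoplus_{j=1}^{n-p}\{n-p-j;(j,1^p)\},
\]
with $I_n(V)=0$ for $n<p$. By the Pieri rule \cite[Theorem III.2, Lemma III.6]{GK}, $I_n(\{\lambda;\mu\})$ is the sum, with multiplicity one, of all $\{\lambda';\mu'\}$ of size $n$ such that $\lambda'/\lambda$ and $\mu'/\mu$ are horizontal strips. Thus the formulas below give decompositions into irreducibles.

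\begin{headthm}[Theorems \ref{thm:four}, \ref{thm:vanish}, and \ref{thm:shape}]
The following isomorphisms hold as representations of $\HH_n$.
\begin{enumerate}[label=(\arabic*)]
\item Scale $r=4$. For $n\geqslant5$, the complex $X^{n,4}$ is homotopy equivalent to a wedge of $7$-spheres and $15$-spheres. We have $H_0(X^{n,4})\cong\{n;0\}$ and
\begin{align*}
H_7(X^{n,4})&\cong Z_{n,7}\oplus I_n(V_6)\oplus I_n(V_7),\\
H_{15}(X^{n,4})&\cong I_n(\{5;0\})\oplus I_n(\{6;0\})\oplus I_n(\{0;6\}),
\end{align*}
where
\begin{align*}
V_6={}&\{6;0\}\oplus\{(4,2);0\}\oplus\{3^2;0\}\oplus\{2^3;0\}\oplus\{(2^2,1^2);0\}\\
&\oplus\{3;3\}\oplus\{(2,1);(2,1)\}\oplus\{1^3;1^3\}\\
&\oplus\{2;4\}\oplus\{2;2^2\}\oplus\{1^2;2^2\}\oplus\{1^2;1^4\},\\
V_7={}&\{7;0\}\oplus\{(4,3);0\}\oplus\{(2^3,1);0\}\oplus\{1^7;0\}\\
&\oplus\{4;3\}\oplus\{2^2;(2,1)\}\oplus\{1^4;1^3\}\oplus\{3;4\}\oplus\{(2,1);2^2\}\oplus\{1^3;1^4\}\\
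&\oplus\{0;7\}\oplus\{0;(4,3)\}\oplus\{0;(2^3,1)\}.
\end{align*}
\item Arbitrary scale, degrees $i\geqslant2^r$. For $n>r$, the collapsibility number of $X^{n,r}$ is $2^r$. In particular, $H_i(X^{n,r})=0$ for $i\geqslant 2^r$.
\item Arbitrary scale, degrees $1\leqslant i<2^r$. Let $s=\lfloor r(i+1)/2\rfloor$. There are integers $c^r_{i,p}\geqslant0$ and representations $V^r_{i,p}$ of $\HH_p$, not containing $\{0;1^p\}$, such that for all $n$
\[
H_i(X^{n,r})\cong\bigoplus_{p=1}^{s}\Big(Z_{n,p}^{\oplus c^r_{i,p}}\oplus I_n(V^r_{i,p})\Big).
\]
These data are determined by the representations $H_i(X^{n,r})$ with $n\leqslant s+1$.
\end{enumerate}
\end{headthm}

All the representations found in \cite{GMW} are multiplicity-free, and \cite[Section 8]{GMW} asks whether this always holds. It fails for every even $r\geqslant4$ and every $n\geqslant r+2$ (Proposition \ref{pro:cross}). However, part (3) bounds the multiplicities in terms of $r$ alone. Briggs, Feng, and Wells \cite{BFW} asked whether the reduced homology lies in degrees $2r-1$ and $2^r-1$ whenever a Hadamard matrix of order $2r$ exists. The answer is yes for $r=4$ by part (1), and no for all larger such $r$ (Example \ref{exa:more}). We do not determine the data in part (3) for $r\geqslant5$.

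In Section \ref{sec:even}, we pass to the halved cube, where more symmetry is visible, and construct the relevant homology classes. Section \ref{sec:filt} bounds the homology at scale four by adding vertices in binary order, as in \cite{AA}. Section \ref{sec:four} identifies the representations. Section \ref{sec:all} treats arbitrary scales, and Section \ref{sec:open} lists what remains open. No proof relies on a computer.

\section{Even scales and the halved cube}\label{sec:even}

We identify $\ZZ_2^m$ with the subsets of $[m]=\{1,\dots,m\}$, so addition is symmetric difference and the distance from $x$ to $y$ is $|x+y|$. A \emph{$p$-face} with \emph{direction} $F\subseteq[m]$, where $|F|=p$, is a set $\{x+u \mid u\subseteq F\}$, or the corresponding face of $[0,1]^m$. There are $f_p=2^{m-p}\binom mp$ of them. The cellular chain complex $\FF_{m,\bullet}$ of $[0,1]^m$ has terms $\FF_{m,p}\cong I_m(\{0;1^p\})$, and its space of $p$-boundaries is $Z_{m,p}$ \cite[Section 4.3]{GMW}. We use the notation $Z_{m,p}$ for this space over any field.

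Let $m=n+1$, and let $E_m$ be the set of even subsets of $[m]$. Appending a parity bit is a bijection $\ZZ_2^n\to E_m$ that rounds each distance up to an even number. Hence, for even $r$,
\[
X^{n,r}\cong\operatorname{VR}(E_m;r).
\]
The group $\DD_m=E_m\rtimes\Sy_m$ acts on the right side. It contains $\HH_n$, with each coordinate flip now also flipping coordinate $m$. For $r=2$, this action was studied by Green \cite{Green}.

\subsection{Cross-polytopes}
Let $r$ be even, and let $\Phi$ be an $(r+2)$-face of $Q_m$. Two even vertices of $\Phi$ are farther apart than $r$ exactly when they are antipodal. So the even vertices span the boundary of a cross-polytope, a sphere of dimension $2^r-1$. We detect these spheres by maximal simplices, following \cite[Section 4]{AV}.

\begin{proposition}\label{pro:cross}
Let $r\geqslant4$ be even. The classes of these $f_{r+2}$ spheres form a basis of a direct summand of $H_{2^r-1}(X^{n,r};\ZZ)$. Over $\Bbbk$, they span the representation
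\[
I_n(\{r+1;0\})\oplus I_n(\{r+2;0\})\oplus I_n(\{0;r+2\}).
\]
In particular, $\{n;0\}$ occurs at least twice in $H_{2^r-1}(X^{n,r})$ for $n\geqslant r+2$.
\end{proposition}

\begin{proof}
Choose three coordinates in the direction of $\Phi$, and let $\sigma$ consist of the even vertices of $\Phi$ at which they have even sum. Then $\sigma$ contains one vertex from each antipodal pair of even vertices, and every odd vertex of $\Phi$ has a neighbor in $\sigma$.

Let $y\in E_m\setminus\sigma$ have distance $t$ from $\Phi$, and let $y'$ be the vertex of $\Phi$ farthest from $y$. If $t=0$, then $y'\in\sigma$. If $t=1$, then $y'$ is odd. In any case $y'$ is within distance $2$ of $\sigma$. So some $z\in\sigma$ has $|y'+z|\leqslant t$, and then $|y+z|=t+r+2-|y'+z|>r$. Thus $\sigma$ is a maximal simplex, and its coefficient is a cocycle. As $r+2\geqslant6$, no coordinate in the direction of $\Phi$ is constant on $\sigma$. This cocycle is therefore $\pm1$ on the sphere of $\Phi$ and zero on the others, which proves the first claim.

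The stabilizer of $\Phi$ in $\DD_m$ acts on $\Phi$ through a group generated by reflections that swap two coordinates, possibly flipping both. Such a reflection fixes $2^{r-1}$ axes of the cross-polytope pointwise and exchanges the others in $2^{r-2}$ pairs, so it preserves orientation. Hence the spheres span the permutation representation on $(r+2)$-faces. Those whose direction contains $m$ correspond to $(r+1)$-faces of $Q_n$. The others correspond to $(r+2)$-faces of $Q_n$ together with a value of coordinate $m$, which every flip changes. This gives the three summands.
\end{proof}

\subsection{Hadamard simplices}
From now through Section \ref{sec:four}, let $Y=\operatorname{VR}(E_m;4)$. As in \cite{BFW}, a \emph{Hadamard simplex} is a set of eight vertices of $Y$ that lie in a $7$-face and have pairwise distance $4$. Geometrically, it is a regular simplex centered at the center of that face. After translating one vertex to $\varnothing$, the other seven are the complements of the lines of a Fano plane. Together with $\varnothing$ they form a linear code, the \emph{simplex code} of the plane. There are $30$ Fano planes on seven points, so each $7$-face contains $30\cdot8=240$ Hadamard simplices.

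View a point $\mu$ of $Y$ as a probability measure on a simplex, and let $b(\mu)\in[0,1]^m$ be its barycenter.

\begin{lemma}\label{lem:center}
If seven coordinates of $b(\mu)$ equal $1/2$, then the support of $\mu$ is a Hadamard simplex.
\end{lemma}

\begin{proof}
Let $\hat y\in\{\pm1\}^7$ record these coordinates of $y$. Draw $y,y'$ independently from $\mu$, and put $t=\langle\hat y,\hat y'\rangle$. Then $-1\leqslant t\leqslant7$, $\mathbb E\,t=0$, and $\mathbb E\,t^2=\sum_{i,j}(\mathbb E\,\hat y_i\hat y_j)^2\geqslant7$. So $\mathbb E\,(t+1)(7-t)\leqslant0$, which forces $t\in\{-1,7\}$.

Since $\mathbb E\,t=0$, the event $\hat y=\hat y'$ has probability $1/8$, so at least eight vectors $\hat y$ occur. If $k$ occur, their sum has squared length $k(8-k)$, so $k=8$. Vertices with different vectors are already at distance $4$ in these seven coordinates. Hence all vertices of the support agree in the remaining coordinates.
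\end{proof}

This recovers the fact, proved in \cite{BFW}, that Hadamard simplices are maximal. Indeed, a small weight on a ninth vertex could be balanced by positive weights on the other eight, contradicting the lemma. Let $Y^\circ$ be the subcomplex of all simplices of $Y$ that are not Hadamard.

\begin{proposition}\label{pro:theta}
Over any field, there is a $\DD_m$-equivariant map $\theta\colon H_6(Y^\circ)\to Z_{m,6}$ that sends the boundary of each Hadamard simplex to the boundary of its $7$-face, up to sign.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:center} and compactness, there is a small $\varepsilon>0$ such that every point of $b(Y^\circ)$ has at most six coordinates in $(1/2-\varepsilon,1/2+\varepsilon)$. Let $\varphi\colon[0,1]\to[0,1]$ be the continuous map that is $0$ to the left of this interval, $1$ to the right, and affine on it. Applying $\varphi$ to each coordinate of $b$ maps $Y^\circ$ equivariantly to the $6$-skeleton of $[0,1]^m$, whose sixth homology is $Z_{m,6}$. The boundary of a Hadamard simplex winds once around the center of its $7$-face, and the straight homotopy from $b$ to $\varphi\circ b$ avoids that center.
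\end{proof}

\section{A filtration at scale four}\label{sec:filt}

In this section we compute the homology of $Y^\circ$ over an arbitrary field.

A \emph{piece} is the difference of two nested subcomplexes, with its relative chain complex. We \emph{split} a piece by taking the fibers of an order-preserving map to a poset. These fibers are the quotients of a filtration. A vertex is a \emph{cone point} of a piece if the piece is closed under adding and removing that vertex; such a piece is acyclic. We will split $Y^\circ$ repeatedly. The homology groups of the final pieces form the first page of a spectral sequence converging to $H_\bullet(Y^\circ)$, and we call their dimensions \emph{contributions}.

\subsection{The pieces}
Order subsets of $[m]$ by letting $y<x$ when $\max(x+y)\in x$. First split $Y^\circ$ by the largest vertex $x$ of a simplex. Write the other vertices as $x+T$, with $T$ in a family $\TT$. Each $T$ has size $2$ or $4$ and satisfies $\max T\in x$. Two sets \emph{conflict} if their distance exceeds $4$.

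The families with no $4$-set have the cone point $\{1,\max x\}$, unless $x=\varnothing$. That case contributes $1$ in degree $0$. Split the remaining families by their smallest $4$-set
\[
S=\{a_1<a_2<a_3<d\},\qquad d\in x.
\]
Fix $x$ and $S$. A further set $T$ is \emph{allowed} if it does not conflict with $S$, if $\max T\in x$, and if $T>S$ when $|T|=4$. Write $T$ as the pair $(T\cap S,T\setminus S)$, and call $|T\setminus S|$ its \emph{type}. In types $0$ and $2$ we have $|T\cap S|=2$. In type $1$, $|T\cap S|$ is odd. No other type occurs. Partition $[m]\setminus S$ into
\[
L=\{i\notin S\mid i<d\},\qquad P=\{i\in x\mid i>d\},\qquad N=\{i\notin x\mid i>d\}.
\]

\emph{Type 0.} These sets are $u_k=\{a_1,a_2,a_3\}\setminus\{a_k\}$ and $\bar u_k=\{a_k,d\}$, for $k=1,2,3$. Each $\bar u_k$ is allowed. Call $k$ \emph{forced} if $u_k$ is allowed. Thus $1$ and $2$ are forced when $a_3\in x$, and $3$ is forced when $a_2\in x$. A set $u$ of type $0$ conflicts only with the sets $(S\setminus u,e)$ of type $2$.

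Split off the families for which some allowed set of type $0$ conflicts with no member. No Hadamard simplex has this property. After splitting these families by their members of types $1$ and $2$, each part has a cone point. Let $\Sigma$ be the piece that remains. Its families have no member of type $0$.

\emph{Type 2.} Put $G_k=\{e\mid(u_k,e)\in\TT\}$, and call its elements \emph{edges}. The set $(u_k,e)$ is allowed exactly when $\max e\in P$, and then so is $(\bar u_k,e)$. In $\Sigma$, the conditions on members of type $2$ are these.
\begin{itemize}
\item Each $G_k$ is nonempty, and every edge of $G_k$ meets every edge of $G_l$ for $k\neq l$.
\item A set $(\bar u_k,e)$ may be present only if $G_k=\{e\}$. If it is present, we call $k$ and $e$ \emph{doubled}. Every forced $k$ is doubled.
\item The doubled edges do not form a triangle, so they have a common point.
\end{itemize}
The last condition removes exactly the Hadamard simplices; by the next paragraph, a doubled triangle admits no member of type $1$.

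\emph{Type 1.} A set $(w,i)$ conflicts with a set $(u,e)$ of type $2$ exactly when $|w+u|=3$ and $i\notin e$. In particular, its \emph{index} $i$ must lie in every doubled edge. All sets with index in $P$ are allowed, and none with index in $N$. The other conditions are as follows, where $k=1,2,3$.
\[
\begin{array}{l|l|l}
\text{set}&\text{allowed for }i\in L&i\text{ must also lie in all edges of}\\\hline
\alpha_0(i)=(S\setminus\{d\},i)&\text{never}&\text{(no condition)}\\
\beta_0(i)=(\{d\},i)&\text{always}&G_1,G_2,G_3\\
\alpha_k(i)=(S\setminus\{a_k\},i)&\text{if }i>a_k&G_l\text{ for both }l\neq k\\
\beta_k(i)=(\{a_k\},i)&\text{if }\max(a_k,i)\in x&G_k
\end{array}
\]
The only conflicts within type $1$ are between $\alpha_k(i)$ and $\beta_k(i')$, for $i\neq i'$ and $0\leqslant k\leqslant3$.

Let $\Gamma=G_1\cup G_2\cup G_3$. We split $\Sigma$ into three pieces, in this order:
\begin{itemize}
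\item $\Sigma_A$, where $|\Gamma|=1$;
\item $\Sigma_B$, where $|\Gamma|\geqslant2$ and no edge is doubled;
\item $\Sigma_C$, where $|\Gamma|\geqslant2$ and some edge is doubled.
\end{itemize}

\subsection{Their homology}
For a $4$-face $\Phi$ with direction $F$, let $P_\Phi$ be the set of coordinates greater than $\max F$ that equal $1$ on $\Phi$, and let $\pi_\Phi=|P_\Phi|$. Define
\[
g(\pi)=\sum_{p=1}^{\pi-1}\big(p^4-(p-1)^4-p\big),\qquad h(\pi)=\sum_{p=1}^{\pi-1}(p-1).
\]
Note that $g(\pi)=(\pi-1)^4-\binom\pi2$ for $\pi\geqslant1$.

\begin{lemma}\label{lem:A}
Together, the pieces $\Sigma_A$ contribute $f_6$ in degree $15$, and nothing else.
\end{lemma}

\begin{proof}
Split by the edge $e=\{i<j\}$ of $\Gamma$, and then by the presence of $\beta_0(i)$. If it is absent, $\alpha_0(j)$ is a cone point. Suppose it is present. Then $i\notin N$, all members of type $1$ have index in $e$, and $\alpha_0(q)$ is absent for $q\neq i$. If some $k$ is not forced, $(\bar u_k,e)$ is a cone point. If $i\in L$, then $\beta_0(j)$ is a cone point.

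Otherwise $a_2,a_3,d,i,j\in x$. All six sets of type $2$ with edge $e$ are present, and the fourteen undecided sets of type $1$ form seven disjoint conflicting pairs. So the homology is one-dimensional and is carried by simplices with $2+6+1+7=16$ vertices. This case occurs once for each $6$-face: its direction is $S\cup e$, and $x$ is its largest even vertex.
\end{proof}

\begin{lemma}\label{lem:B}
The pieces $\Sigma_B$ contribute only in degree $8$. For fixed $x$, they contribute $\sum g(\pi_\Phi)$, summed over the $4$-faces $\Phi$ whose smallest even vertex is $x$.
\end{lemma}

\begin{proof}
No $k$ is forced, so $a_2,a_3\notin x$. Split by $J=\bigcap_{e\in\Gamma}e$, which has at most one element. If $J\subseteq N$, then $\alpha_0(\max P)$ is a cone point. If $J=\{j\}\subseteq P$, then $\alpha_0(j)$ is one.

Now let $J=\{j\}\subseteq L$ and $p=|P|$. Then $G_k=\{\{j,q\}\mid q\in A_k\}$ for nonempty sets $A_k\subseteq P$ that are not all the same singleton. Split by recording which $A_k$ are singletons, and their values. Write $\{k,l,l'\}=\{1,2,3\}$. Throughout each part, the candidates for members of type $1$ are:
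\begin{itemize}
\item $\beta_0(j)$, and $\alpha_0(q)$ for all $q\in P$;
\item $\alpha_k(j)$ if $j>a_k$, and $\alpha_k(q)$ if $A_l=A_{l'}=\{q\}$;
\item $\beta_k(j)$ if $\max(a_k,j)\in x$, and $\beta_k(q)$ if $A_k=\{q\}$.
\end{itemize}
A candidate that conflicts with no other candidate is a cone point. Consider a part with no such candidate.

Suppose $\beta_k(j)$ is a candidate for some $k\geqslant1$. It conflicts with some $\alpha_k(q)$, so $A_l=A_{l'}=\{q\}\neq A_k$. Then $\beta_l(q)$ is a candidate, and the only possible candidate $\alpha_l(\cdot)$ is $\alpha_l(j)$. Hence $j>a_l$, and likewise $j>a_{l'}$, so $j>a_2$. Since $\max(a_k,j)\in x$ and $a_3\notin x$, we get $j\in x$. But then $\beta_l(j)$ is a candidate with no conflict, a contradiction.

So no $\beta_k(j)$ with $k\geqslant 1$ is a candidate. Equivalently, the three largest elements of $F=\{a_1,a_2,a_3,j\}$ lie outside $x$. That is, $x$ is the smallest even vertex of the face $\Phi$ through $x$ with direction $F$. For each $k$, every candidate $\alpha_k(\cdot)$ now conflicts with every candidate $\beta_k(\cdot)$. So every candidate has a conflict exactly when, for $k=1,2,3$,
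\begin{equation}\label{eq:cond}
A_k\text{ is a singleton}\iff j>a_k\text{, or }A_l\text{ and }A_{l'}\text{ are the same singleton}.
\end{equation}

The chain complex of such a part is a tensor product. Each nonsingleton $A_k$ gives the complex of subsets of $P$ of size at least two, whose homology has dimension $p-1$ and is carried by sets of size two. Each nonempty complete bipartite conflict graph gives one-dimensional homology carried by sets of size one. There is one such graph for $k=0$ and one for each singleton $A_k$. Thus the homology is carried by simplices with $2+1+3\cdot2=9$ vertices.

Let $t$ be the number of $k$ with $j>a_k$. There are two kinds of solution to \eqref{eq:cond}. In the first, the singletons are exactly $A_1,\dots,A_t$ and are distinct. In the second, all three sets are singletons and $A_l=A_{l'}\neq A_k$ with $l,l'\leqslant t$. For $t=0,1,2,3$, the contributions are therefore
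\[
(p-1)^3,\qquad p(p-1)^2,\qquad p^2(p-1),\qquad p^3-p,
\]
with sum $p^4-(p-1)^4-p$. Given $\Phi$, we may choose any $j\in F$ and any $d\in P_\Phi$ other than the largest. These choices give each pair $(t,p)$ with $1\leqslant p<\pi_\Phi$ once.
\end{proof}

\begin{lemma}\label{lem:C}
The pieces $\Sigma_C$ contribute only in degrees $6$ and $7$. Their total contributions $c_6,c_7$ satisfy
\[
c_6\leqslant\sum_\Phi h(\pi_\Phi),\qquad c_6-c_7=\sum_\Phi\big(h(\pi_\Phi)-g(\pi_\Phi)\big),
\]
where $\Phi$ runs over all $4$-faces.
\end{lemma}

\begin{proof}
Split off the families whose doubled edges all coincide. Split the others into pieces $\Sigma_i$ according to the unique common point $i$ of the doubled edges.

We claim that the first piece, and each $\Sigma_i$ with $i\notin N$, splits into acyclic parts. Split by the members $(\bar u_k,e)$, fix a doubled edge $e$, and split by the sets $G_l\setminus\{e\}$ for undoubled $l$. If one of these sets is nonempty, then $(u_l,e)$ is a cone point, because $e$ meets all edges of $\Gamma$ and contains the index of every member of type $1$. Otherwise every edge of $\Gamma$ is doubled. As $|\Gamma|\geqslant2$, we are then in some $\Sigma_i$, and $\beta_0(i)$ is a cone point.

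Now let $i\in N$, so there are no members of type $1$. The doubled edges are $\{i,q_k\}$, with $q_k$ in $P'=\{q\in P\mid q>i\}$. Let $p=|P'|$, which we may assume positive, and let $\nu$ be the number of unforced $k$.

The families with exactly one undoubled $l$ form a subcomplex of the chain complex of $\Sigma_i$. It is a direct sum over the unforced $l$ and the distinct values $q,q'$ at the other two positions, taken in order. In each summand, $G_l$ runs over the nonempty subsets of a fixed nonempty set. So its homology is spanned by one class $z_l(q,q')$ of degree $6$, represented up to sign by any singleton $G_l$. Put $z_l(q,q')=0$ if $l$ is forced or $q=q'$. The quotient complex consists of $p^3-p$ simplices of dimension $7$, indexed by nonconstant triples in $P'$. The connecting map is
\[
(q_1,q_2,q_3)\longmapsto\pm z_1(q_2,q_3)\pm z_2(q_1,q_3)\pm z_3(q_1,q_2).
\]
Its cokernel is $H_6(\Sigma_i)$ and its kernel is $H_7(\Sigma_i)$. Their dimensions differ by $\nu p(p-1)-(p^3-p)$.

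The triples $(q,q,q')$ and $(q,q',q')$ show that $z_1(q,q')$, $z_2(q,q')$, and $z_3(q,q')$ agree up to sign in the cokernel. So the cokernel vanishes if $\nu<3$. For fixed $q_0$, the triples $(q_0,q,q')$ show that it is spanned by the classes $z_2(q_0,q)$. So its dimension is at most $p-1$.

Associate to $(x,S,i)$ the face $\Phi$ through $x+\{i\}$ with direction $S$, so that $P_\Phi=P\cup\{i\}$. Given $\Phi$ and $i\in P_\Phi$, the vertex $x$ is one of the four even vertices of $\Phi+\{i\}$ containing $d$. These give $\nu=0,1,2,3$ once each. Summing over $i$ proves the inequality. The equality follows from
\[
6p(p-1)-4(p^3-p)=(p-1)-\big(p^4-(p-1)^4-p\big).\qedhere
\]
\end{proof}

\subsection{Cancellation in degree eight}

\begin{lemma}\label{lem:eight}
We have $H_8(Y^\circ)=0$.
\end{lemma}

\begin{proof}
Let $Y^\circ_{<x}$ and $Y^\circ_{\leqslant x}$ be the induced subcomplexes on the indicated vertices. By induction on $x$, it suffices to show that the connecting map
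\[
H_8(Y^\circ_{\leqslant x},Y^\circ_{<x})\longrightarrow H_7(Y^\circ_{<x})
\]
is injective. By the preceding lemmas, its source has dimension at most $\sum g(\pi_\Phi)$, summed over the $4$-faces with smallest even vertex $x$. We show that its rank is at least this number.

Fix such a face $\Phi$, with direction $F$ and $\pi=\pi_\Phi\geqslant1$. The odd subsets of $F$ form four complementary pairs $w_t,\bar w_t$, where $1\leqslant t\leqslant4$. For odd $w\subseteq F$ and $q\in P_\Phi$, the vertex $y(w,q)=x+w+\{q\}$ precedes $x$ and is within distance $4$ of it. Fix $q_0\in P_\Phi$. Let $\gamma_t(q)$ be the $1$-chain of the path
\[
y(w_t,q_0),\quad y(w_t,q),\quad y(\bar w_t,q),\quad y(\bar w_t,q_0),
\]
omitting degenerate edges. Its boundary does not depend on $q$.

Let $W$ be the space of functions $\xi$ on $P_\Phi^4$ whose sum in each variable is zero, so $\dim W=(\pi-1)^4$. Vertices belonging to different $t$ are within distance $4$. Hence the sum of joins
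\[
\zeta_\xi=\sum_{\mathbf q}\xi(\mathbf q)\,\gamma_1(q_1)*\gamma_2(q_2)*\gamma_3(q_3)*\gamma_4(q_4)
\]
is a $7$-cycle in the link of $x$. It involves no maximal simplex of $Y$, so it lies in $Y^\circ_{<x}$. Its class is the image of $x*\zeta_\xi$ under the connecting map. The simplex
\[
\tau(\mathbf q)=\{y(w_t,q_t),\,y(\bar w_t,q_t)\mid1\leqslant t\leqslant4\}
\]
has coefficient $\xi(\mathbf q)$ in $\zeta_\xi$. It does not occur in the cycles built from another face. Indeed, $w$ is recovered from $y(w,q)+x$ by deleting the largest element, so $\tau(\mathbf q)$ determines $F$.

Suppose $\mathbf q$ takes at least three values. We claim that $\tau(\mathbf q)$ is maximal in $Y^\circ_{<x}$. Let $x+u+v$, with $u\subseteq F$ and $v\cap F=\varnothing$, be an even vertex within distance $4$ of all its vertices. If $|u|$ is odd, then $u\in\{w_t,\bar w_t\}$ for some $t$. The other member of this pair forces $v=\{q_t\}$, so the vertex is in $\tau(\mathbf q)$. If $|u|$ is even, then for each $t$ one of $w_t,\bar w_t$ has distance $3$ from $u$. So $|v+\{q_t\}|\leqslant1$ for all $t$, and hence $v=\varnothing$. The vertex then lies in $\Phi$ and does not precede $x$. This proves the claim, so the coefficient of $\tau(\mathbf q)$ is a cocycle.

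It remains to show that the $\xi\in W$ vanishing on all such $\mathbf q$ form a space of dimension at most $\binom\pi2$. Consider the fourteen tuples whose set of values is a given pair. If two of them differ in one position, the vanishing sum in that position shows that $\xi$ takes opposite values on them. These moves connect all fourteen tuples, so one value determines $\xi$ on them. The vanishing sums then determine $\xi$ on constant tuples. Thus $\Phi$ adds at least $(\pi-1)^4-\binom\pi2=g(\pi)$ to the rank.
\end{proof}

\begin{proposition}\label{pro:Ycirc}
Over any field, the reduced homology of $Y^\circ$ has dimension $\dim Z_{m,6}$ in degree $6$, has dimension $f_6$ in degree $15$, and vanishes otherwise.
\end{proposition}

\begin{proof}
All contributions lie in degrees $0,6,7,8,15$, so those in degrees $0$ and $15$ survive. Let $b_i=\dim H_i(Y^\circ)$ and $c=\sum_\Phi h(\pi_\Phi)$. Lemmas \ref{lem:B} and \ref{lem:C} give $b_6\leqslant c$ and $b_6-b_7+b_8=c$. Since $b_8=0$, we obtain $b_7=0$ and $b_6=c$.

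A $4$-face $\Phi$ and a $j$-subset of $P_\Phi$ span a $(4+j)$-face, and each $(4+j)$-face arises once in this way. Also $h(\pi)=\sum_{j\geqslant3}(-1)^{j-3}\binom\pi j$. Hence $c=f_7-f_8+f_9-\cdots=\dim Z_{m,6}$.
\end{proof}

\section{Scale four}\label{sec:four}

\subsection{Computing homology}\label{sec:comp}
Let $M=H_7(Y,Y^\circ)$ be the space spanned by the oriented Hadamard simplices. By Proposition \ref{pro:theta}, the composite $M\to H_6(Y^\circ)\to Z_{m,6}$ is surjective. By Proposition \ref{pro:Ycirc}, $\theta$ is therefore an isomorphism. The long exact sequence of the pair now gives, over any field, an equivariant exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow H_7(Y)\longrightarrow M\longrightarrow Z_{m,6}\longrightarrow0.
\end{equation}
It also shows that the only other reduced homology of $Y$ is $H_{15}(Y)$, of dimension $f_6$.

These dimensions do not depend on the field, so the integral homology is free. The spheres of Proposition \ref{pro:cross} span a direct summand of full rank in $H_{15}(Y;\ZZ)$, so they form a basis.

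The complex $X^{n,4}\cong Y$ is simply connected. Indeed, each of its edges lies in a simplex together with a path of $Q_n$ joining its endpoints, and each square of $Q_n$ spans a simplex. By the Hurewicz theorem, a basis of $H_7(Y;\ZZ)$ is represented by maps from $7$-spheres. Together with the $15$-spheres, these give a map from a wedge of spheres that is an isomorphism on integral homology. By Whitehead's theorem, it is a homotopy equivalence.

\subsection{Decomposition into irreducibles}
We return to characteristic zero. The stabilizer of a Hadamard simplex permutes its vertices by affine transformations of $\mathbb F_2^3$, and these are even permutations. So $M$ is the permutation representation on Hadamard simplices. Separating those on which coordinate $m$ varies from the others gives
\[
M\cong I_n(U_6)\oplus I_n(U_7).
\]
Here $U_6$ is the permutation representation of $\HH_6$ on the $240$ cosets of simplex codes in $E_7$, and $U_7$ is that of $\HH_7$ on the $480$ cosets in $\ZZ_2^7$.

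The multiplicity of $\{\lambda;\mu\}$ in a representation equals that of $\{\lambda\}\otimes\{\mu\}$ in a weight space of weight $w$ with $|w|=|\mu|$, where $\{\lambda\}$ refers to the coordinates outside $w$ \cite[Appendix A]{GMW}. The cosets of a simplex code $C$ supply one weight vector $\sum_s(-1)^{w\cdot s}[s+C]$ for each $w\in C^\perp$. So the weight space of $U_7$ of weight $w$ is the permutation representation on the Fano planes with $w\in C^\perp$. The code $C^\perp$ consists of $\varnothing$, the lines, and their complements.

For $|w|\in\{0,7\}$, all $30$ planes occur. The group $\operatorname{GL}_3(\mathbb F_2)$ of a plane has one orbit on pairs and two on triples, so both $\{7\}$ and $\{4,3\}$ appear. It consists of even permutations, so their sign twists appear as well. Comparing dimensions, the weight space is
\[
\{7\}\oplus\{4,3\}\oplus\{2^3,1\}\oplus\{1^7\}.
\]
For $|w|\in\{3,4\}$, we get the six planes with a given line. They correspond to the bijections between that line and the three perfect matchings of the other four points. Thus $\Sy_4\times\Sy_3$ acts through the two-sided regular representation of $\Sy_3$, which gives
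\[
(\{4\}\otimes\{3\})\oplus(\{2^2\}\otimes\{2,1\})\oplus(\{1^4\}\otimes\{1^3\}).
\]
Hence $U_7\cong V_7\oplus\{0;1^7\}$. The weight spaces of $U_6$ are the same spaces for $w\subseteq[6]$, restricted to the permutations fixing $7$. So $U_6$ arises from $U_7$ by removing a box from the first partition in all possible ways. This yields $U_6\cong V_6\oplus\{1^6;0\}$.

It remains to restrict $Z_{m,6}$ to $\HH_n$. Every flip in $\HH_n$ also flips coordinate $m$. Separating the faces whose direction contains $m$ from the others, we find
\[
\FF_{m,p}\cong I_n(\{1^{p-1};0\})\oplus I_n\big(\{1^p;0\}\oplus\{0;1^p\}\big).
\]
The alternating sum over $p\geqslant7$ telescopes. In the representation ring of $\HH_n$, it gives
\[
Z_{m,6}=I_n(\{1^6;0\})+I_n(\{0;1^7\})-Z_{n,7}.
\]
Substituting into \eqref{eq:ses}, and using Proposition \ref{pro:cross} in degree $15$, we obtain the following.

\begin{theorem}\label{thm:four}
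For $n\geqslant5$, the complex $X^{n,4}$ is homotopy equivalent to a wedge of $7$-spheres and $15$-spheres. As representations of $\HH_n$,
\begin{align*}
H_7(X^{n,4})&\cong Z_{n,7}\oplus I_n(V_6)\oplus I_n(V_7),\\
H_{15}(X^{n,4})&\cong I_n(\{5;0\})\oplus I_n(\{6;0\})\oplus I_n(\{0;6\}).
\end{align*}
\end{theorem}

\subsection{Dimension check}
Since $\dim V_6=239$ and $\dim V_7=479$, we have
\begin{align*}
\dim H_7(X^{n,4})&=239\cdot2^{n-6}\binom n6+479\cdot2^{n-7}\binom n7+\sum_{k=8}^n\binom nk\binom{k-1}7,\\
\dim H_{15}(X^{n,4})&=2^{n-5}\binom{n+1}6.
\end{align*}
For $n=6$ these are $239$ and $14$, in agreement with the computations in \cite{AV,GMW}, which we have not used. For $n=7$ they are $3825$ and $112$, and for $n=8$ they are $34433$ and $672$.

\section{Arbitrary scale}\label{sec:all}

\subsection{Vanishing in high degrees}
A complex is \emph{$k$-collapsible} if it can be reduced to the void complex by repeatedly choosing a simplex with at most $k$ vertices that lies in a unique maximal simplex, and deleting all simplices containing it. The least such $k$ is the \emph{collapsibility number}. A $k$-collapsible complex has no reduced homology in degrees at least $k$ \cite{Wegner}.

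By a result of Lew on flag complexes \cite[Section 3]{Lew}, $X^{n,r}$ is $k$-collapsible for the largest $k$ admitting vertices $x_1,\dots,x_k,y_1,\dots,y_k$ with
\begin{equation}\label{eq:lew}
|x_i+x_j|\leqslant r\ \text{ for all }i,j,\qquad|x_i+y_i|>r,\qquad|x_i+y_j|\leqslant r\ \text{ for }i<j.
\end{equation}
Without the first condition, Gao and Zhao \cite{GZ} proved $k\leqslant2^{r+1}$, answering a question of Alon, Jin, and Sudakov \cite{AJS}. The first condition saves a factor of two, just as in Lew's treatment of intersecting families. We include a direct proof. The algebra in it also reproves the bound of Gao and Zhao, and we claim no originality for that ingredient.

\begin{theorem}\label{thm:vanish}
For $n>r$, the collapsibility number of $X^{n,r}$ is $2^r$, and $2^r-1$ is the largest degree in which $X^{n,r}$ has nonzero homology.
\end{theorem}

\begin{proof}
Let $K=\mathbb F_2(c_{ij})$, with indeterminates $c_{ij}$ for $1\leqslant i\leqslant n$ and $0\leqslant j\leqslant r$. The algebra $R=K[t_0,\dots,t_r]/(t_0^2,\dots,t_r^2)$ has dimension $2^{r+1}$. Put $\ell_i=\sum_jc_{ij}t_j$ and $v(x)=\prod_{i\in x}(1+\ell_i)$. Since $(1+\ell_i)^2=1$, we have $v(x)v(y)=v(x+y)$. Let $B(a,a')$ be the coefficient of $t_0\cdots t_r$ in $aa'$. Then
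\[
B(v(x),v(y))=\sum_{I\subseteq x+y,\ |I|=r+1}\det(c_{ij})_{i\in I,\,0\leqslant j\leqslant r},
\]
which is zero exactly when $|x+y|\leqslant r$.

Given \eqref{eq:lew}, the Gram matrix of $v(x_1),\dots,v(x_k),v(y_1),\dots,v(y_k)$ has the form $\left[\begin{smallmatrix}0&T\\T^{\mathsf t}&*\end{smallmatrix}\right]$, with $T$ triangular and invertible. Hence $2k\leqslant2^{r+1}$, and $X^{n,r}$ is $2^r$-collapsible. Conversely, a coordinate projection retracts $X^{n,r}$ onto the $(2^r-1)$-sphere $X^{r+1,r}$.
\end{proof}

\subsection{Maps between cubes}
Let $\mathcal C$ be the category with objects $\ZZ_2^n$, for $n\geqslant0$, whose morphisms are generated by the groups $\HH_n$, the inclusions of faces, the coordinate projections, and the \emph{connections}
\[
(x_1,\dots,x_n)\longmapsto(x_1,\dots,x_{n-2},x_{n-1}x_n).
\]
Up to symmetry, connections are the simplest of the concentration maps that Adams and Virk used for their lower bounds \cite[Section 5]{AV}. No morphism increases distances. Each one maps a face either isometrically onto a face, or onto a face of smaller dimension. In the latter case we say that it \emph{collapses} the face.

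A \emph{module} is a functor from $\mathcal C$ to $\Bbbk$-vector spaces. The chains and the homology of $X^{n,r}$, as $n$ varies, are modules. For a representation $V$ of $\HH_p$, we can write
\[
I_n(V)=\Bbbk[\text{isometries from }\ZZ_2^p\text{ onto faces of }Q_n]\otimes_{\Bbbk[\HH_p]}V.
\]
This has one summand $V$ for each $p$-face. We obtain a module $I(V)$ by letting morphisms act by composition, and by zero on the faces they collapse.

In particular, the cellular chains form the module $\FF_p=I(\{0;1^p\})$. The morphisms extend to cellular maps of solid cubes, so the cellular differential is a map of modules. Its image $Z_p\subseteq\FF_p$ has values $Z_{n,p}$ and is generated by the boundary of $[0,1]^{p+1}$.

The next lemma parallels the classification of simple functors on finite sets, where exterior powers are the exceptional case \cite{WG}.

\begin{lemma}\label{lem:simple}
Let $V$ be an irreducible representation of $\HH_p$. If $V\not\cong\{0;1^p\}$, then $I(V)$ is simple. The modules $Z_p$ are also simple.
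\end{lemma}

\begin{proof}
Let $V$ be any irreducible, and let $K$ be a proper nonzero submodule of $I(V)$. Since $I_p(V)=V$ generates $I(V)$, the least $n$ with $K_n\neq0$ exceeds $p$. Take $0\neq\xi\in K_n$, with components $\xi_\Psi$ indexed by $p$-faces. Every morphism to $\ZZ_2^{n-1}$ kills $\xi$.

Suppose $n\geqslant p+2$. Up to symmetry, a given $p$-face $\Psi$ satisfies $x_{n-1}=x_n=1$. The connection maps it isometrically, and maps no other face onto its image. So $\xi_\Psi=0$ for all $\Psi$, a contradiction. Thus $n=p+1$.

Let $\rho\in\HH_{p+1}$ be a reflection that moves a $p$-face $\Psi$. There is a morphism $f$ to $\ZZ_2^p$ with $f\rho=f$ that is isometric on $\Psi$ and $\rho\Psi$ and collapses all other $p$-faces. Up to symmetry, it is a projection if the two faces are opposite, and a connection otherwise. Since $f$ kills $\xi$,
\begin{equation}\label{eq:refl}
\rho\,\xi_\Psi=-\xi_{\rho\Psi}.
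\end{equation}
Hence all components of $\xi$ are nonzero, and any one determines the others.

Take $\Psi=\{x_i=0\}$, and let $\epsilon_j$ denote the flip of coordinate $j$. The stabilizer of $\Psi$ is generated by the elements
\[
(j\,k)=(i\,k)\cdot(j\,k)\cdot(i\,j),\qquad\epsilon_j=\epsilon_i\cdot\big(\epsilon_i\epsilon_j(i\,j)\big)\cdot(i\,j),\qquad j,k\neq i.
\]
In both products, each of the three reflections, applied from right to left, moves the current image of $\Psi$. By \eqref{eq:refl}, these generators all negate $\xi_\Psi$. So $V\cong\{0;1^p\}$.

In that case the boundary of $[0,1]^{p+1}$ also satisfies \eqref{eq:refl}, so it is a multiple of $\xi$. Every proper nonzero submodule of $\FF_p$ therefore contains $Z_p$. Since $Z_p$ is proper, it is simple.
\end{proof}

\begin{theorem}\label{thm:shape}
Fix $r\geqslant0$ and $i\geqslant1$, and let $s=\lfloor r(i+1)/2\rfloor$. There are integers $c^r_{i,p}\geqslant0$ and finite-dimensional representations $V^r_{i,p}$ of $\HH_p$, not containing $\{0;1^p\}$, such that for all $n$
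\[
H_i(X^{n,r})\cong\bigoplus_{p=1}^s\Big(Z_{n,p}^{\oplus c^r_{i,p}}\oplus I_n(V^r_{i,p})\Big)
\]
as representations of $\HH_n$. They are determined by the cases $n\leqslant s+1$.
\end{theorem}

\begin{proof}
As in \cite[Section 4]{GMW}, filter the $i$-chains by cubic dimension, the number $p$ of coordinates that vary on a simplex. This is a filtration by submodules. Its $p$-th quotient is $I(V)$, where $V$ is spanned by the $i$-simplices of cubic dimension $p$ in $X^{p,r}$. Each varying coordinate separates at least $i$ pairs of vertices, so $pi\leqslant r\binom{i+1}2$. Thus $p\leqslant s$.

We have $\FF_p/Z_p\cong Z_{p-1}$ for $p\geqslant1$, and $\FF_0/Z_0$ is the constant module $\Bbbk$, which is simple. By Lemma \ref{lem:simple}, the module of $i$-chains has a finite composition series. Each factor is constant, or is $Z_p$, or is $I(V)$ with $V\not\cong\{0;1^p\}$ irreducible, where $p\leqslant s$. The same holds for its subquotient $H_i$. As $H_i(X^{1,r})=0$, neither the constant module nor $Z_0$ occurs in $H_i$. Evaluating at $n$ and applying Maschke's theorem gives the formula.

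Finally, $I_n(V^r_{i,p})$ vanishes for $n<p$ and equals $V^r_{i,p}$ for $n=p$, while $Z_{n,p}$ vanishes for $n\leqslant p$ and equals $\{0;1^{p+1}\}$ for $n=p+1$. So the data can be read off successively from $n=1,\dots,s+1$.
\end{proof}

Each composition factor is multiplicity-free at every $n$. With Theorem \ref{thm:vanish}, this bounds all multiplicities in $H_\bullet(X^{n,r})$ in terms of $r$. It also shows that the cases $n\leqslant r2^{r-1}+1$ determine the decomposition for every $n$.

\section{Open problems}\label{sec:open}

Theorem \ref{thm:shape} reduces each scale to a finite computation, but we have carried it out only for $r=4$. The next example shows that the degrees $2r-1$ and $2^r-1$ do not suffice at any larger scale.

\begin{example}\label{exa:more}
Let $\eta\subseteq E_7$ be a Hadamard simplex and let $w=\{2,\dots,7\}$. For distinct $y,y'\in\eta$, we have $|y+y'+w|\in\{2,4\}$. Delete the last coordinate. The sixteen points of $\eta\cup(\eta+w)$ then form eight pairs at distance $5$ in $\ZZ_2^6$, and all other distances are at most $4$. For $r\geqslant4$, the product of this set with $\ZZ_2^{r-4}$ spans the boundary of a cross-polytope with $2^r$ vertices in $X^{r+2,r}$. Its simplex $\eta\times\ZZ_2^{r-4}$ is maximal in $X^{r+2,r}$, because $\eta$ is maximal in $X^{6,4}$. By retraction, $H_{2^{r-1}-1}(X^{n,r})\neq0$ for all $n\geqslant r+2$.
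\end{example}

\begin{problem}
Determine $c^r_{i,p}$ and $V^r_{i,p}$ for $r\geqslant5$. How does the largest $p$ that occurs grow with $r$?
\end{problem}

The top degree may be more accessible than the others.

\begin{problem}
For $r\geqslant3$, is $H_{2^r-1}(X^{n,r})$ isomorphic to $I_n(\{r+1;0\})$ when $r$ is odd, and to the representation in Proposition \ref{pro:cross} when $r$ is even? This holds for $r=3$ by \cite{GMW} and for $r=4$ by Theorem \ref{thm:four}.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AA} M. Adamaszek and H. Adams, \emph{On Vietoris--Rips complexes of hypercube graphs}, J. Appl. Comput. Topol. \textbf{6} (2022); arXiv:2103.01040.

\bibitem{AV} H. Adams and \v Z. Virk, \emph{Lower bounds on the homology of Vietoris--Rips complexes of hypercube graphs}, Bull. Malays. Math. Sci. Soc. \textbf{47} (2024), Paper 72.

\bibitem{AJS} N. Alon, Z. Jin, and B. Sudakov, \emph{The Helly number of Hamming balls and related problems}, arXiv:2405.10275.

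\bibitem{BEG} M. Bendersky, S. Elia, and J. Grbi\'c, \emph{Cohomological properties of the Vietoris--Rips complex of a hypercube graph}, arXiv:2605.00705.

\bibitem{BFW} J. Briggs, Z. Feng, and C. Wells, \emph{Facets in the Vietoris--Rips complexes of hypercubes}, arXiv:2408.01288.

\bibitem{Feng} Z. Feng, \emph{Homotopy types of Vietoris-Rips complexes of hypercube graphs}, arXiv:2305.07084.

\bibitem{GMW} F. Galetto, J. Monta\~no, and Z. Wellner, \emph{Homology of Vietoris-Rips complexes of hypercube graphs via group actions}, arXiv:2606.20784.

\bibitem{GZ} Gao and Zhao, preprint on the skew Hamming set-pair problem, Theorem 2.2, as quoted in \cite{Sel}.

\bibitem{GK} L. Geissinger and D. Kinch, \emph{Representations of the hyperoctahedral groups}, J. Algebra \textbf{53} (1978), 1--20.

\bibitem{Green} R. M. Green, \emph{Homology representations arising from the half cube}, I and II, arXiv:0806.1503 and arXiv:0812.1208.

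\bibitem{Lew} A. Lew, \emph{Collapsibility of simplicial complexes of hypergraphs}, Electron. J. Combin. \textbf{26} (2019); arXiv:1810.11802.

\bibitem{Sel} S. Selvaraja, \emph{Collapsibility of Vietoris--Rips complexes of hypercube graphs in codimension two}, arXiv:2611.20820.

\bibitem{Shukla} S. Shukla, \emph{On Vietoris--Rips complexes (with scale 3) of hypercube graphs}, SIAM J. Discrete Math. \textbf{37} (2023); arXiv:2202.02756.

\bibitem{Wegner} G. Wegner, \emph{$d$-collapsing and nerves of families of convex sets}, Arch. Math. \textbf{26} (1975), 317--321.

\bibitem{WG} J. D. Wiltshire-Gordon, \emph{Uniformly presented vector spaces}, arXiv:1406.0786.

\end{thebibliography}

\end{document}
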